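\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mL}{\mathcal L}
\newcommand{\mG}{\mathcal G}

\title{On Kondor's line and the real moments of the Sherrington--Kirkpatrick partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the moments $EZ_N^n$ of the Sherrington--Kirkpatrick partition function for real $n\in(0,1)$. We prove that the replica symmetric formula gives their exponential growth rate if and only if the de Almeida--Thouless condition holds at replica number $n$. The result covers every temperature and every external field. We also show that the condition holds exactly when $n$ is at least a critical value $n_c$. This confirms the boundary predicted by Kondor in 1983. In zero field, we find the asymptotics of $n_c$ near the critical temperature and near zero temperature, and we prove that replica symmetry breaking is full for every $0<n<n_c$. As a consequence, we obtain an explicit rate for a range of large deviations of the free energy.
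\end{abstract}

\section{Introduction}

Consider independent standard Gaussian variables $J_{ij}$, an inverse temperature $\beta>0$ and a field $h\ge0$. The partition function of the Sherrington--Kirkpatrick (SK) model is
\[
Z_N=\sum_{\sigma\in\{-1,1\}^N}\exp\Big\{\frac{\beta}{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Big\}.
\]
For $n>0$, define
\begin{equation}\label{phi}
\varphi(n)=\lim_{N\to\infty}\frac1{nN}\log EZ_N^n .
\end{equation}
The replica method computes $\varphi(n)$ at integers and then uses the answer at other values of $n$. The answer of \cite{SK} is a stationary value, in $q\in[0,1]$, of
\begin{equation}\label{RS}
\RS(n,q)=\log2+\frac1n\log E\cosh^n(h+\beta\sqrt q\,\xi)+\frac{\beta^2}4(1-q)^2-\frac{n\beta^2}4q^2,
\end{equation}
where $\xi$ is standard Gaussian. This formula is known to be correct for $n\ge1$. In this paper, we determine all $(\beta,h,n)$ with $0<n<1$ for which it is correct.

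\subsection{The literature}

The formula was justified at positive integers by van Hemmen and Palmer \cite{HP}. At $n=0$, de Almeida and Thouless \cite{AT} found that it is unstable beyond a curve in the $(\beta,h)$ plane, the AT line. Kondor \cite{Kon} examined the continuation in $n$ near the critical temperature in zero field. He predicted that \eqref{RS} stays correct down to the value $n_c\approx\frac43(1-1/\beta)$ at which it loses local stability, and that a continuous Parisi solution takes over below $n_c$. This picture underlies the physical theory of large deviations of the free energy \cite{CPSV,PR08}. It was extended to all temperatures by Parisi and Rizzo \cite{PR09}.

On the rigorous side, Talagrand \cite{Tal07} proved that the limit \eqref{phi} exists and is replica symmetric for real $n\ge1$. For $0<n<1$, he showed that it equals a constrained Parisi formula. That formula is a minimum over all monotone functions, and it does not say when the minimizer is replica symmetric. We know of no earlier proof of the predicted boundary for $0<n<1$.

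Much more is known about the quenched free energy, which corresponds to $n=0$. Toninelli \cite{Ton} proved that replica symmetry fails beyond the AT line. The converse was proved in parts of the predicted region \cite{Tal11,JT17,BY}, and for a centered Gaussian field \cite{Chen21}. The work closest to ours consists of two 2026 preprints of Lopatto, which we cite from memory. The first proves replica symmetry up to the AT line \cite{Lop1}. The second proves full replica symmetry breaking in zero field for $\beta>1$ \cite{Lop2}. Both concern $n=0$.

\subsection{Contributions}

We prove that local stability is necessary and sufficient for \eqref{RS} at every $(\beta,h,n)$ with $0<n<1$. We further prove that stability changes at most once as $n$ varies. In zero field we identify the phase on the other side of the boundary.

The main difficulty is to exclude a second overlap value \emph{below} the replica symmetric one. At $n=0$ this is immediate, because a certain function $\gamma$ is convex there by Jensen's inequality. For $n>0$, the disorder is weighted by $Z_N^n$ and convexity is lost. We show that, in zero field, $\gamma''$ changes sign at most once. A monotone change of measure then carries a weaker property, which is still sufficient, to every field.

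Two ideas are due to Lopatto. The treatment of overlaps \emph{above} the replica symmetric one, by splitting according to the size of the field, follows \cite{Lop1}. The single crossing property in zero field, and the preserved inequalities behind it (Proposition~\ref{cross} and Lemmas~\ref{back} and~\ref{forw}), adapt the method of \cite{Lop2}. We prove all of these steps in full and assume no result from the two preprints.

Section~\ref{SecApp} describes two uses of real moments, and Section~\ref{SecMain} states the results. The proofs occupy Sections~\ref{SecP1}--\ref{SecP3}. Supporting lemmas are proved in the Appendix.

\section{Applications}\label{SecApp}

\subsection{Rare samples}

The function $n\varphi(n)$ is the limiting cumulant generating function of $\log Z_N$. Samples with an unusually large partition function become typical under
\begin{equation}\label{Q}
\frac{dQ_n}{dP}=\frac{Z_N^n}{EZ_N^n}.
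\end{equation}
When \eqref{RS} is valid, the exponential rate of their probability is given by one-dimensional integrals; see Corollary~\ref{LD}.

\subsection{Partially annealed couplings}

Suppose that the couplings evolve much more slowly than the spins, in contact with a second heat bath. Their equilibrium law has the form \eqref{Q}, where $n$ is the ratio of the two temperatures \cite{CPS,DFM}. In this model a noninteger $n$ is a physical parameter, and Theorem~\ref{line} locates the transition to the glassy phase.

\section{Main results}\label{SecMain}

\subsection{Problem setting and notation}

We write
\[
B=\beta^2,\qquad \tau(x)=\tanh x,\qquad S(x)=\sech^2x,\qquad \ell(x)=\log\cosh x .
\]
Let $g_t$ be the $N(0,t)$ density. For $n\in[0,1]$, $T\ge0$ and an even function $f$, put
\[
\av f=\av f_{n,T}=\frac{E[f(Y)\cosh^nY]}{E\cosh^nY},\qquad Y=h+\sqrt T\xi .
\]
For $T>0$, this is the mean of $f$ under the even density proportional to
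\begin{equation}\label{dens}
\cosh^n(x)\cosh(hx/T)\,g_T(x).
\end{equation}
An even function is called increasing or decreasing if it is so, in the weak sense, on $[0,\infty)$. We often use \emph{Chebyshev's inequality}: two increasing functions have nonnegative covariance. Equivalently, multiplying a density by an increasing weight and normalizing does not lower the mean of an increasing function. The inequality is strict if both functions are strictly increasing and the law has a density.

Differentiation of \eqref{RS} gives
\begin{equation}\label{dRS}
\partial_q\RS(n,q)=\tfrac12B(1-n)\big(q-\av{\tau^2}_{n,Bq}\big).
\end{equation}
If $h>0$ or $\beta>1$, Lemma~\ref{uniq} shows that
\begin{equation}\label{fix}
q=\av{\tau^2}_{n,Bq}
\end{equation}
has exactly one positive solution $q_n$, which is smooth in $n\in[0,1]$. If $h=0$ and $\beta\le1$, the only solution is $q_n=0$. In both cases, the same lemma and \eqref{dRS} show that $q_n$ minimizes $\RS(n,\cdot)$ for $0<n<1$. The stability parameter is
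\begin{equation}\label{lam}
\lambda(n)=B\av{S^2}_{n,Bq_n}
=\beta^2\,\frac{E\cosh^{n-4}(h+\beta\sqrt{q_n}\,\xi)}{E\cosh^{n}(h+\beta\sqrt{q_n}\,\xi)} .
\end{equation}

We next recall the Parisi functional, in the time variable $t=Bq$. Let $\zeta$ be the distribution function of a probability measure on $[0,B]$. Let $u$ be the weak solution of
\[
u_t+\tfrac12\big(u_{xx}+\zeta(t)u_x^2\big)=0,\qquad u(B,x)=\log\cosh x,
\]
and set
\[
\mathcal P(\zeta)=\log2+u(0,h)-\frac1{2B}\int_0^Bt\zeta(t)\,dt .
\]
With $W$ a standard Brownian motion, define
\[
M=u_x,\qquad C=u_{xx},\qquad dX_t=\zeta(t)M(t,X_t)\,dt+dW_t,\quad X_0=h,
\]
and $\gamma(t)=EM(t,X_t)^2$. Inside expectations, we suppress the argument $(t,X_t)$. We use the following published results.

\begin{itemize}
\item[(F1)] The function $u$ is nonnegative and even in $x$, with $|M|<1$ and $0<C\le1$. Its $x$-derivatives of positive order are bounded and continuous. If $\zeta_r\to\zeta$ in $L^1$, then the solutions and all their $x$-derivatives converge uniformly \cite{AC1,JT16}.
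\item[(F2)] The functional $\mathcal P$ is continuous and strictly convex \cite{AC2}. Its derivative at $\zeta$ in the direction $\tilde\zeta-\zeta$ is $\frac12\int_0^B(\tilde\zeta-\zeta)(t)\,(\gamma(t)-t/B)\,dt$ \cite{Chen17,JT17}.
\item[(F3)] For $0<n<1$, we have $\varphi(n)=\inf\{\mathcal P(\zeta):\zeta\ge n\}$ \cite{Tal07}.
\end{itemize}

By (F1), it makes no difference whether the infimum in (F3) is restricted to step functions. Each admissible $\zeta$ has the form
\begin{equation}\label{mu}
\zeta(t)=n+(1-n)\mu([0,t]),
\end{equation}
where $\mu$ is a probability measure on $[0,B]$. By compactness and (F2), there is a unique minimizer $\mu_n$. For $\mu=\delta_{Bq}$, the Cole--Hopf transformation gives $\mathcal P(\zeta)=\RS(n,q)$.

\subsection{The replica symmetric region}

\begin{theorem}\label{main}
Let $\beta>0$, $h\ge0$ and $0<n<1$. If $\lambda(n)\le1$, then
\[
\varphi(n)=\RS(n,q_n)\qquad\text{and}\qquad\mu_n=\delta_{Bq_n}.
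\]
If $\lambda(n)>1$, then $\varphi(n)<\min_q\RS(n,q)$.
\end{theorem}

If $h=0$ and $\beta\le1$, then $\lambda\equiv\beta^2\le1$. In all other cases, the next theorem shows that the condition is a threshold in $n$.

\begin{theorem}\label{line}
Suppose that $h>0$ or $\beta>1$. There is $n_c=n_c(\beta,h)\in[0,1)$ such that $\lambda>1$ on $[0,n_c)$ and $\lambda<1$ on $(n_c,1]$. Hence, for $0<n<1$, the replica symmetric formula holds if and only if $n\ge n_c$. For $h=0$ and $\beta>1$, we have $n_c>0$, and
\[
n_c\sim\tfrac43(\beta-1)\quad\text{as }\beta\downarrow1,\qquad
n_c\sim\frac{\sqrt{2\log\beta}}{\beta}\quad\text{as }\beta\to\infty .
\]
\end{theorem}

\begin{remark}
The number $n_c$ is positive exactly when $\lambda(0)>1$, that is, beyond the AT line. It is then the only root of $\lambda(n)=1$ in $[0,1]$.
\end{remark}

In zero field there is no phase with finitely many steps of symmetry breaking.

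\begin{theorem}\label{full}
Let $h=0$, $\beta>1$ and $0<n<n_c$. The support of $\mu_n$ is an interval $[Bq_-,Bq_+]$ with $0<q_-<q_+<1$. The measure $\mu_n$ has no atom in the interior of this interval.
\end{theorem}

\begin{remark}
For $h>0$ and $0<n<n_c$, Theorem~\ref{main} shows that $\mu_n$ is not a point mass. We do not determine its support in that case.
\end{remark}

\subsection{An implication for large deviations}

\begin{corollary}\label{LD}
Suppose that $h>0$ or $\beta>1$, and let $n_c<n<1$. With $q=q_n$ and $T=Bq$, set
\begin{align*}
x_n&=\log2+\av\ell+\tfrac14B(1-q)^2-\tfrac12nBq^2,\\
I_n&=n\av\ell-\log E\cosh^n(h+\sqrt T\xi)-\tfrac14n^2Bq^2 .
\end{align*}
Then, for every $\varepsilon>0$,
\[
\limsup_{N\to\infty}\Big|\frac1N\log P\Big(\Big|\frac1N\log Z_N-x_n\Big|<\varepsilon\Big)+I_n\Big|\le n\varepsilon .
\]
\end{corollary}

\begin{proof}
On $(n_c,1)$, the function $\Lambda(n)=n\varphi(n)$ equals $n\RS(n,q_n)$, so it is differentiable. By \eqref{dRS}, we have $\Lambda'(n)=x_n$ and $nx_n-\Lambda(n)=I_n$. Let $\mathcal E$ be the event in the statement. Chernoff's bound under \eqref{Q} gives $Q_n(\mathcal E)\to1$. The claim follows from $P(\mathcal E)=EZ_N^n\cdot E^{Q_n}[Z_N^{-n};\mathcal E]$.
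\end{proof}

\section{Proof of Theorem \ref{main}}\label{SecP1}

\subsection{Preliminary calculations}

Let $G(t)=\int_t^B(\gamma(s)-s/B)\,ds$. In terms of \eqref{mu}, the derivative in (F2) is $\frac12(1-n)\int G\,d(\tilde\mu-\mu)$. By convexity,
\begin{equation}\label{opt}
\mu=\mu_n\quad\text{if and only if every point of the support of $\mu$ minimizes $G$.}
\end{equation}

Let $\mL=\partial_t+\frac12\partial_x^2+\zeta M\partial_x$. Differentiating the Parisi equation gives
\begin{equation}\label{L}
\mL M=0,\qquad \mL C=-\zeta C^2,\qquad \mL C_x=-3\zeta CC_x .
\end{equation}
By It\^o's formula, $\gamma$ is continuously differentiable, with
\begin{equation}\label{g1}
\gamma'(t)=EC^2,\qquad \gamma'(t)-\gamma'(0)=\int_0^tE[C_x^2-2\zeta C^3]\,ds .
\end{equation}
On an open interval where $\zeta$ equals a constant $m$, we have further that
\begin{equation}\label{g2}
\gamma''=E[C_x^2-2mC^3],\qquad \gamma'''=E[C_{xx}^2-12mCC_x^2+6m^2C^4].
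\end{equation}

Since $G'(B)=1-\gamma(B)>0$, the point $B$ never minimizes $G$. If $0$ minimizes $G$, then $G'(0)=-\gamma(0)$ must vanish. The first and second order conditions for a minimum therefore give
\begin{equation}\label{nec}
t<B,\qquad\gamma(t)=t/B,\qquad\gamma'(t)\le1/B\qquad\text{for all $t$ in the support of $\mu_n$.}
\end{equation}

Next we compute the law of $X_t$. Along the path $h+W$, we have $du=M\,dW-\frac12\zeta M^2ds$. The Girsanov density of $X$ on $[0,t]$ is thus $\exp\int_0^t\zeta\,du$. Integrate by parts, with $\zeta(0-)=0$. It follows that $X_t$ has density $e^{\zeta(t)u(t,x)}\rho_t(x)$, where
\begin{equation}\label{rho}
\rho_t(x)=g_t(x-h)\,E\Big[\exp\Big\{-\int_{[0,t]}u(s,h+W_s)\,d\zeta(s)\Big\}\,\Big|\,h+W_t=x\Big].
\end{equation}
Where $\zeta$ is constant, $\rho$ solves the heat equation. At a jump of $\zeta$ of size $\delta$, it is multiplied by $e^{-\delta u}$.

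The proof is organized around the function
\begin{equation}\label{D}
D(t)=\gamma(t)-t\gamma'(t)=E[M^2-tC^2].
\end{equation}
It satisfies $(\gamma/t)'=-D/t^2$, and $D'=-t\gamma''$ where $\zeta$ is constant.

\subsection{A crossing property in zero field}

The next proposition holds for any $\zeta$, whether or not it is a minimizer.

\begin{proposition}\label{cross}
Let $h=0$, and suppose that $\zeta=m>0$ on an open interval. At each point of this interval, $\gamma''(t)=0$ implies $\gamma'''(t)>0$.
\end{proposition}

\begin{proof}
Fix $t$ in the interval and define the following functions of $x$:
\begin{equation}\label{zaj}
z=-\frac{C_x}{2C},\qquad a=mC,\qquad j=z_x-a,\qquad k=zj-j_x ,
\end{equation}
\[
v=-\partial_x\log\rho_t,\qquad w=v+z-mM,\qquad \omega=C^2e^{mu}\rho_t .
\]
The functions $z,k,v,w$ are odd, and $a,j,\omega$ are even. Directly from the definitions,
\begin{equation}\label{rules}
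a_x=-2az,\qquad z_x=a+j,\qquad w_x=v_x+j,\qquad \omega_x=-(w+3z)\omega .
\end{equation}
Lemmas~\ref{back} and~\ref{forw} give, for $x\ge0$,
\[
j\ge0,\qquad k\ge0,\qquad v_x\ge1/t,\qquad v_{xx}\le0 .
\]
In particular, $z$ and $w$ are positive and increasing on $(0,\infty)$. The same lemmas show that $z$, $v-x/t$ and their derivatives are bounded. Since $\omega$ has Gaussian tails, no boundary terms arise below.

Consider the four even functions
\begin{align*}
\Phi&=2z^2-a, & A&=\tfrac12(w^2-v_x+a+z^2),\\
\Theta&=wz+z^2-j, & K&=\tfrac12(a+z^2)-j .
\end{align*}
They are all increasing, because for $x>0$
\begin{align*}
\Phi_x&=z(6a+4j)>0, & A_x&=ww_x-\tfrac12v_{xx}+zj>0,\\
\Theta_x&=(wz)_x+2az+zj+k>0, & K_x&=k\ge0 .
\end{align*}
Since $C_{xx}=2(\Phi-j)C$, formula \eqref{g2} becomes
\begin{equation}\label{g3}
\gamma''=2\int\omega\Phi\,dx,\qquad
\gamma'''=\int\omega\big[4(\Phi-j)^2-48az^2+6a^2\big]dx .
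\end{equation}

We now rewrite the last integral. By \eqref{rules},
\begin{align*}
C^{-3/2}(C^{3/2}\Phi)_{xx}&=\Phi_{xx}-6z\Phi_x+(9z^2-3z_x)\Phi\\
&=18z^4+9a^2+4j^2-63az^2-30jz^2+13aj+4zj_x .
\end{align*}
Comparing coefficients, we obtain
\[
4(\Phi-j)^2-48az^2+6a^2=C^{-3/2}(C^{3/2}\Phi)_{xx}+(5j-a-z^2)\Phi+4zK_x .
\]
The function $\omega C^{-3/2}$ has logarithmic derivative $-w$. Two integrations by parts therefore replace the first term on the right by $(w^2-w_x)\Phi$. Since $w^2-w_x+5j-a-z^2=2A-4K$,
\[
\gamma'''=\int\omega\big[(2A-4K)\Phi+4zK_x\big]dx .
\]
Again by \eqref{rules},
\begin{equation}\label{oz}
(\omega z)_x=-\omega(\Phi+\Theta).
\end{equation}
One more integration by parts yields
\begin{equation}\label{key}
\gamma'''=2\int\omega A\Phi\,dx+4\int\omega K\Theta\,dx .
\end{equation}

Suppose that $\gamma''(t)=0$. Then $\int\omega\Phi=0$, and \eqref{oz} gives $\int\omega\Theta=0$. Up to the factor $\int\omega$, both integrals in \eqref{key} are thus covariances of increasing functions. The first is positive and the second is nonnegative.
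\end{proof}

\subsection{Verification of the optimality condition}

Let $T=Bq_n$ and $\mu=\delta_T$, so that $\zeta=n$ on $[0,T)$ and $\zeta=1$ on $[T,B]$. For $t\ge T$, we have $u=\ell+(B-t)/2$, $M=\tau$ and $C=S$. By \eqref{rho} and \eqref{fix},
\begin{equation}\label{atT}
\gamma(T)=\av{\tau^2}=T/B,\qquad\gamma'(T)=\av{S^2}=\lambda(n)/B,\qquad D(T)=q_n(1-\lambda(n)).
\end{equation}
If $\lambda(n)>1$, then \eqref{nec} shows that $\delta_T\ne\mu_n$. This proves the second assertion of the theorem.

Assume that $\lambda(n)\le1$. If $T=0$, then $h=0$, $B\le1$ and $\zeta\equiv1$. Lemma~\ref{comp}(b) shows that $\gamma$ is concave. Hence $\gamma(t)\le t\le t/B$, and $0$ minimizes $G$.

Now let $T>0$. It suffices to prove that
\begin{equation}\label{goal}
D\ge0\quad\text{on }[0,B].
\end{equation}
Indeed, $\gamma(t)/t$ is then nonincreasing, and it equals $1/B$ at $T$. So $G$ decreases on $[0,T]$ and increases on $[T,B]$, and \eqref{opt} gives $\mu_n=\delta_T$. We know from \eqref{atT} that $D(T)\ge0$. The two sides of $T$ are treated separately.

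\medskip
\noindent\textit{Part 1: the interval $[0,T]$.}
The function $u$ does not depend on the starting point of $X$. Keep $\zeta$ fixed, and let $E_0$, $\gamma_0$ and $D_0$ refer to the process started at $0$. Fix $t\in(0,T)$. By \eqref{rho}, the likelihood ratio of $|X_t|$ for the starting points $h$ and $0$ is proportional to $\cosh(hx/t)$, which is increasing.

By Lemma~\ref{back}, both $M^2-tC^2$ and $\Phi=2z^2-nC$ are increasing. Moreover, $\gamma''=2E[C^2\Phi]$. Chebyshev's inequality gives
\begin{equation}\label{mlr}
D(t)\ge D_0(t),\qquad\frac{\gamma''(t)}{EC^2}\ge\frac{\gamma_0''(t)}{E_0C^2}.
\end{equation}
We claim that
\begin{equation}\label{impl}
\gamma''(t)\le0\quad\Longrightarrow\quad D(t)\ge0 .
\end{equation}
Suppose that $\gamma''(t)\le0$. Then $\gamma_0''(t)\le0$ by \eqref{mlr}. By Proposition~\ref{cross}, once $\gamma_0''$ is nonnegative, it is positive at all later times before $T$. Hence $\gamma_0''<0$ on $(0,t)$. Since $D_0(0)=0$,
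\[
D(t)\ge D_0(t)=-\int_0^ts\gamma_0''(s)\,ds\ge0,
\]
which proves \eqref{impl}.

We have $D(0)=\gamma(0)\ge0$ and $D(T)\ge0$. A negative minimum of $D$ on $[0,T]$ would be attained at an interior point, where $\gamma''=0$. This contradicts \eqref{impl}.

\medskip
\noindent\textit{Part 2: the interval $[T,B]$.}
By \eqref{rho}, the symmetrized density of $X_t$ is proportional to $r_t(x)\cosh x$, where
\[
r_T(x)=g_T(x)\cosh(hx/T)\cosh^{n-1}x,\qquad r_t=g_{t-T}*r_T .
\]

Suppose first that $h\le T$. Then $r_T/\cosh$ is decreasing. Since $g_s*\cosh$ is a multiple of $\cosh$, Lemma~\ref{comp}(a) shows that $r_t/\cosh$ is decreasing too. By \eqref{g2},
\[
\gamma''(t)=E[S^2(4-6S)]=c_t\int(4-6S)\,S\,\frac{r_t}{\cosh}\,dx
\]
for some $c_t>0$. The function $4-6S$ is increasing, and $\int(4-6S)S\,dx=0$. Chebyshev's inequality gives $\gamma''\le0$. Hence $D(t)\ge D(T)\ge0$.

Suppose next that $h>T$. Then $r_T/g_T$ is increasing, and so is $r_t/g_t$ by Lemma~\ref{comp}(a). Since $\tau^2-tS^2$ is increasing, $D(t)$ is at least its mean under the density proportional to $g_t\cosh$. That mean is positive by Lemma~\ref{comp}(b).

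This proves \eqref{goal} and the theorem. \qed

\section{Proof of Theorem \ref{line}}\label{SecP2}

Write $T=T(n)=Bq_n>0$. By \eqref{fix}, $\av{\tau^2-TS^2}=q_n(1-\lambda(n))$. If $n=1$ or $h\ge T$, then \eqref{dens} is $g_T\cosh$ times an increasing function. Lemma~\ref{comp}(b) then gives
\begin{equation}\label{strict}
\lambda(n)<1\qquad\text{if $n=1$ or $h\ge T(n)$.}
\end{equation}

\medskip
\noindent\textit{Part 1: the threshold.}
By \eqref{strict}, it suffices to show that $\lambda(n)=1$ implies $\lambda'(n)<0$. Assume that $\lambda(n)=1$. Then $n<1$ and $h<T$. Put
\[
c=\tfrac12n(1-n),\qquad s_i=\av{S^{i+1}}/\av{S^i},\quad i=0,1,2 .
\]
The Cauchy--Schwarz inequality gives $s_0\le s_1\le s_2<1$. From \eqref{dT} in the Appendix,
\begin{align}
\partial_T\log\av S&=-s_1+2(1-n)(1-s_1)+c(s_1-s_0),\label{dS}\\
\partial_T\log\av{S^2}&=8-4n-(10-4n)s_2+c(s_2-s_0).\label{dS2}
\end{align}
Also, $\partial_n\log\av{S^i}=\av{\ell S^i}/\av{S^i}-\av\ell$. Since $\ell$ increases and $S$ decreases,
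\begin{equation}\label{dn}
\partial_n\log\av{S^2}\le\partial_n\log\av S<0 .
\end{equation}

Differentiate the identity $1-\av S=T/B$ in $n$, and use $1/B=\av{S^2}$ and \eqref{dS}. We obtain
\[
-\partial_n\log\av S=T'(n)\big[2(1-n)(1-s_1)+c(s_1-s_0)\big].
\]
Thus $T'(n)>0$. Combining this identity with \eqref{dS2} and \eqref{dn},
\begin{align*}
\lambda'(n)&\le T'(n)\big[8-4n-(10-4n)s_2-2(1-n)(1-s_1)+c(s_2-s_1)\big]\\
&\le T'(n)\big[6-2n-(8-2n)s_2\big].
\end{align*}
In the second step we replaced $s_1$ by $s_2$, which is allowed because $2(1-n)\ge c$.

Since $h<T$, the density \eqref{dens} is $\cosh^{1+n}$ times a strictly decreasing function. Therefore
\[
s_2>\frac{\int\sech^{5-n}x\,dx}{\int\sech^{3-n}x\,dx}=\frac{3-n}{4-n},
\]
and $\lambda'(n)<0$.

\medskip
\noindent\textit{Part 2: zero field.}
Let $h=0$ and $\beta>1$. The function $\tau$ is odd and not linear, so the Gaussian Poincar\'e inequality gives $\av{\tau^2}_{0,T}<T\av{S^2}_{0,T}$. Hence $\lambda(0)>1$ and $n_c>0$. From now on, take $n=n_c$ and $T=T(n_c)$, so that
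\begin{equation}\label{both}
\av{\tau^2}/T=\av{S^2}=\beta^{-2}.
\end{equation}
Since $\av{\tau^2}_{n,T}$ increases with $n$, Lemma~\ref{uniq} gives $T(0)\le T\le T(1)$. It follows that $T\to0$ as $\beta\downarrow1$, and that $T\to\infty$ as $\beta\to\infty$.

Apply \eqref{ibp} with $F=\tau^2/x$. In view of \eqref{both}, this gives
\[
n_c\av{\tau^3/x}=\av{(\tau/x-S)^2}.
\]
As $T\to0$, we have, uniformly in $n\in[0,1]$,
\[
\av{x^2}=T+nT^2+O(T^3),\qquad\av{x^4}=3T^2+O(T^3),\qquad\av{x^6}=O(T^3).
\]
Since $\tau/x-S=\frac23x^2+O(x^4)$, we get $n_c\sim4T/3$. Moreover, $\beta^{-2}=\av{\tau^2}/T=1-(2-n_c)T+O(T^2)$, so $T\sim\beta-1$.

As $\beta\to\infty$, we have $\av{\tau^2}\to1$, and so $T\sim\beta^2$. Uniformly in $n\in[0,1]$, the numerator of the fraction in \eqref{lam} is of order $T^{-1/2}$. The denominator lies between $\frac12e^{n^2T/2}$ and $2e^{n^2T/2}$. Thus $\lambda(n_c)=1$ gives $n_c^2T/2=\log\beta+O(1)$. \qed

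\section{Proof of Theorem \ref{full}}\label{SecP3}

Let $\zeta$ correspond to $\mu_n$. Suppose that $t_0<t_1$ belong to the support and that $\mu_n((t_0,t_1))=0$. Then $\zeta$ is a positive constant on $(t_0,t_1)$. By \eqref{nec}, the mean of $\gamma'$ over $[t_0,t_1]$ is $1/B$, while $\gamma'\le1/B$ at both ends. So $\gamma'$ attains its maximum at an interior point. At that point $\gamma''=0$ and $\gamma'''\le0$, contrary to Proposition~\ref{cross}.

The support is therefore an interval $[t_-,t_+]$. We have $t_-<t_+$ by Theorem~\ref{main}, and $t_+<B$ by \eqref{nec}. On this interval $\gamma(t)=t/B$, so \eqref{g1} gives
\[
\zeta(t)=\frac{EC_x^2}{2EC^3}\qquad\text{for almost every }t\in(t_-,t_+).
\]
The right side is continuous and $\zeta$ is monotone. Hence the equality holds throughout $(t_-,t_+)$, and there is no atom there. Finally, $C_x(0,0)=0$ by symmetry. If $t_-=0$, the equality would force $\zeta(t)\to0$ as $t\downarrow0$, which contradicts $\zeta\ge n$. \qed

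\appendix
\section*{Appendix: The lemmas}
\setcounter{section}{1}
\setcounter{equation}{0}

We first record two identities for $T>0$. The heat equation gives, for even $f$,
\begin{equation}\label{dT}
\partial_T\av f=\av{\tfrac12f''+n\tau f'}+\tfrac12n(1-n)\big(\av{fS}-\av f\av S\big).
\end{equation}
Integration by parts against \eqref{dens} gives, for odd $F$,
\begin{equation}\label{ibp}
\frac{\av{xF}}T=\Big\langle F'+\Big(n\tau+\frac hT\tanh\frac{hx}T\Big)F\Big\rangle .
\end{equation}
The first lemma extends the Guerra--Lata\l a lemma \cite{Tal11}, which is the case $n=0$.

\begin{lemma}\label{uniq}
For $n\in[0,1]$ and $h\ge0$, the function $T\mapsto\av{\tau^2}_{n,T}/T$ has a negative derivative on $(0,\infty)$. It tends to $0$ as $T\to\infty$. As $T\to0$, it tends to $\infty$ if $h>0$ and to $1$ if $h=0$.
\end{lemma}

\begin{proof}
The limits are immediate. Let
\[
L=3+n\ell,\qquad F=\tau S+n\tau^3/L .
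\]
Then
\[
F'+n\tau F=S^2-2(1-n)S\tau^2+\frac{n^2\tau^2}{L}\Big[\Big(1-\frac1L\Big)\tau^2-\ell S\Big].
\]
The bracket is nonnegative, because $L\ge3$ and $\ell=\frac12\log(1/S)\le\tau^2/(2S)$. The covariance of $\tau^2$ and $S$ is negative, and $F$ has the sign of $x$. Hence \eqref{dT} and \eqref{ibp} give
\[
\partial_T\av{\tau^2}\le\av{S^2-2(1-n)S\tau^2}\le\av{F'+n\tau F}\le\av{xF}/T .
\]

It remains to show that $xF<\tau^2$ for $x\ne0$. Comparing power series in $\tau$,
\[
\frac x\tau=\sum_{i\ge0}\frac{\tau^{2i}}{2i+1}\le1+\sum_{i\ge1}\frac{\tau^{2i}}{2i}=1+\ell .
\]
Also $n/L\le1/(3+\ell)$ and $S=e^{-2\ell}$. Therefore
\[
\frac{xF}{\tau^2}\le(1+\ell)\Big(S+\frac{1-S}{3+\ell}\Big)=\frac{1+\ell+(1+\ell)(2+\ell)e^{-2\ell}}{3+\ell}<1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{comp}
\textup{(a)} Let $f_1,f_2$ be positive even functions of at most exponential growth. If $f_1/f_2$ is increasing, then so is $(g_s*f_1)/(g_s*f_2)$ for every $s>0$. The same holds for decreasing ratios.

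\textup{(b)} If $h=0$ and $\zeta\equiv1$, then $\gamma''<0$ for $t>0$. Consequently, for every $t>0$,
\[
\int(\tau^2-tS^2)\,g_t\cosh\,dx>0 .
\]
\end{lemma}

\begin{proof}
(a) The ratio at $x$ is the mean of $f_1/f_2$ under the density proportional to $\cosh(xy/s)g_s(y)f_2(y)$. For $x'>x\ge0$, the function $\cosh(x'y/s)/\cosh(xy/s)$ is increasing in $y$. Apply Chebyshev's inequality.

(b) Here $B$ is arbitrary, and $X_t$ has density $e^{-t/2}g_t\cosh$. So
\[
\gamma''(t)=e^{-t/2}\int(4-6S)\,S\,\frac{g_t}{\cosh}\,dx .
\]
This is negative, because $\int(4-6S)S\,dx=0$, the function $4-6S$ strictly increases, and $g_t/\cosh$ strictly decreases. Since $D(0)=0$, it follows that $D(t)>0$.
\end{proof}

The last two lemmas use the following maximum principle, which is a consequence of the Feynman--Kac formula. Let $I$ be $\mathbb R$ or $[0,\infty)$. Suppose that $f$ is bounded and continuous on $[s_0,s_1]\times I$, is smooth in the interior, and satisfies
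\[
f_t+\tfrac12f_{xx}+bf_x-cf\le0 .
\]
Here $b$ and $c$ are continuous, $b$ is uniformly Lipschitz in $x$, and $c$ is bounded. If $f\ge0$ at time $s_1$ and on the boundary of $I$, then $f\ge0$ everywhere.

Both lemmas are proved first for step functions. Suppose that a general $\zeta$ equals $m$ on an interval. Round its values down to the set $\{m,0,1/r,2/r,\ldots,1\}$. The resulting step functions $\zeta_r$ equal $m$ on that interval and converge uniformly to $\zeta$.

\begin{lemma}\label{back}
Suppose that $\zeta=m$ on an open interval containing $t$, and use the notation \eqref{zaj}. Then $z$ and all its $x$-derivatives are bounded. For $x\ge0$, we have $j\ge0$ and $k\ge0$. In particular, $z^2$ and $M^2$ are increasing, and $C$ is decreasing.
\end{lemma}

\begin{proof}
Let $\zeta$ be a step function, and put $C_i=\partial_x^iC$. We first show by induction that $|C_i|\le c_iC$, where $c_i$ depends only on $i$ and $B$. Such a bound holds at time $B$, where $C=S$. For $i\ge1$, differentiating the Parisi equation shows that $\mL C_i+(i+2)\zeta CC_i$ equals $\zeta$ times a fixed linear combination of the products $C_lC_{i-l}$, $1\le l\le i-1$. By the induction hypothesis and $C\le1$, this is bounded by a constant times $C$. By \eqref{L}, $C(s,X_s)$ is a supermartingale for any starting point. The Feynman--Kac formula now gives the bound on $C_i$. Hence $z$ and its derivatives are bounded, uniformly in $\zeta$.

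Consider an interval on which $\zeta$ is a constant $m$, and let $\mG=\mL-2z\partial_x$. From \eqref{L}, we have $\mL\log C=-a-2z^2$. Differentiating in $x$ gives $\mL z=2zj$. Since $j=(z-mM)_x$, it follows that
\[
\mG z=-2az,\qquad\mG(z-mM)=0 .
\]
The drift of $\mG$ has $x$-derivative $-(a+2j)$. Differentiating the second identity twice, we get
\[
\mG j=(a+2j)j,\qquad\mG j_x=(2a+6j)j_x-2azj .
\]
With $\mG(zj)=z\,\mG j+j\,\mG z+z_xj_x$, this yields
\[
\mG k=(a+5j)k-3zj^2 .
\]
By the maximum principle on $\mathbb R$, the inequality $j\ge0$ propagates backward in time. It implies $z_x\ge0$, and so $z\ge0$ for $x\ge0$. Since $k$ vanishes at $x=0$, the maximum principle on $[0,\infty)$ then propagates $k\ge0$.

At time $B$ with $m=1$, we have $z=\tau$ and $j=k=0$. When $m$ is lowered by $\delta$, the functions $C$ and $z$ do not change. Then $j$ increases by $\delta C$, and $k$ increases by $3\delta zC$. Backward induction over the steps proves the lemma for step functions. By (F1) and $C>0$, all the bounds pass to the limit along $\zeta_r$.
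\end{proof}

\begin{lemma}\label{forw}
Let $h=0$, and suppose that $\zeta$ is constant on an open interval containing $t>0$. Let $v=-\partial_x\log\rho_t$. Then $v-x/t$ and all its $x$-derivatives are bounded. For $x\ge0$, we have $v_{xx}\le0$ and $v_x\ge1/t$.
\end{lemma}

\begin{proof}
Let $W^\circ$ be a Brownian bridge on $[0,t]$. By \eqref{rho},
\begin{equation}\label{bridge}
v(x)-\frac xt=-\partial_x\log E\exp\Big\{-\int_{[0,t]}u\Big(s,\frac{sx}t+W^\circ_s\Big)\,d\zeta(s)\Big\}.
\end{equation}
All $x$-derivatives of the exponent are bounded by (F1). This proves the first claim, with bounds that are uniform in $t$.

Let $\zeta$ be a step function. Before its first positive jump time, $v=x/t$. A jump of size $\delta$ adds $\delta M$ to $v$, and $M_{xx}=C_x\le0$ for $x\ge0$ by Lemma~\ref{back} and continuity in time. Between jumps, $v_t=\frac12v_{xx}-vv_x$. Hence $f=-v_{xx}$ solves
\[
f_t=\tfrac12f_{xx}-vf_x-3v_xf,\qquad f(t,0)=0 .
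\]
The maximum principle, with time reversed, preserves $f\ge0$ on $[0,\infty)$. Thus $v$ is concave on $[0,\infty)$.

For general $\zeta$, the measures $d\zeta_r$ converge weakly to $d\zeta$ on $[0,t]$. By (F1) and dominated convergence, the right side of \eqref{bridge} converges pointwise. So $v$ is again concave on $[0,\infty)$. Finally, $v-x/t$ is bounded and concave there, so it is nondecreasing. This gives $v_x\ge1/t$.
\end{proof}

\end{document}
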